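# Two cardinal identities with gap one: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two principal results of Shelah's *Two cardinals models with gap one revisited*. If $\mu=\mu^{<\mu}$, every $\mu$-colouring of the finite subsets of $\mu^+$ is determined by a $\mu$-colouring of pairs. If a compact cardinal lies between $\mathrm{cf}(\mu)$ and $\mu$, certain explicit identities hold for $(\mu^+,\mu)$ and fail for $(\aleph_1,\aleph_0)$. The only theorem used without proof is the Erdős–Rado theorem for pairs. The 2004 preprint asserts the first result, and 2-simplicity, also for singular strong limit $\mu$. We give counterexamples to both assertions.

## Annotated Content

**§0 Introduction**

[We describe the earlier proofs and fix the terminology.]

**§1 2-simplicity from one colouring**

[We colour a pair by initial parts of the enumerations of its two members, long enough to tell them apart.]

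**§2 Successor of a singular above a compact: explicit 2-identities**

[We realize Shelah's three families in $(\mu^+,\mu)$ and write down a colouring of $\omega_1$ omitting them.]

**§3 Failure of 2-simplicity for singular $\mu$**

[We show why §1 excludes a case. This section is not used in the proofs.]

## §0 Introduction

Transfer and compactness problems for a pair of cardinals lead to its identities, the finite patterns that no colouring avoids; see [Sh:8]. Those of $(\aleph_1,\aleph_0)$ are classified in [Sh:74]. For $(\aleph_\omega,\aleph_0)$ and $(\aleph_n,\aleph_0)$ see [Sh:49] and Gilchrist and Shelah [GcSh:491].

Pairs $(\mu^+,\mu)$ are the subject of [Sh:824], which we cite by its arXiv version of April 2004. It has two principal results.

The first, Claim 1.1 there, reduces colourings of finite sets to colourings of pairs. Its proof has five steps and uses, among other things, a Sierpiński colouring, a subadditive function and a further colouring defined by a triple recursion. We use one explicitly defined colouring and one observation about three points. The idea of recording initial parts of enumerations comes from that proof, as does the order comparison that ends our Case 2. The saving comes from continuing the record until it distinguishes the two ordinals.

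That claim is stated for $\mu=2^{<\mu}$, but the count of colours in its step $\boxdot_2$ needs $\mu=\mu^{<\mu}$. Garti and Shelah [GaSh:891] quote it with the latter hypothesis, and prove that the reduction fails for every singular $\mu=2^{<\mu}$. Theorem 1.1 below gives the reduction for all other $\mu=2^{<\mu}$. For singular $\mu=2^{<\mu}$ it still gives the order clause $(\beta)$, and the reduction for colourings with fewer than $\mu$ colours. Claim 3.2 shows that 2-simplicity itself can fail for singular strong limit $\mu$.

The second result, Claims 2.1 and 2.4 there, is the one announced in the abstract of [Sh:824]. It exhibits identities separating $(\mu^+,\mu)$ from $(\aleph_1,\aleph_0)$, and it is Theorem 2.2 below. Its negative half was deduced from the classification in [Sh:74] by an induction on the generation of identities. We replace both the classification and the induction by a direct colouring. In the positive half we keep Shelah's ultrafilter argument, and replace the appeal to [Sh:49] by a pigeonhole induction from [GcSh:491], given in full.

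**0.1 Definition.** 1) An *identity* is a pair $(a,e)$, where $a$ is a finite linearly ordered set and $e$ is an equivalence relation on $\mathcal P(a)$ relating only sets of equal size. In a *2-identity*, $e$ is an equivalence relation on $[a]^2$.

2) A colouring $c$ of the finite subsets (or pairs) of $\lambda$ *realizes* $(a,e)$ if some injection $h:a\to\lambda$ satisfies $b\,e\,b'\Rightarrow c(h[b])=c(h[b'])$.

3) $\mathrm{ID}(\lambda,\mu)$ and $\mathrm{ID}_2(\lambda,\mu)$ consist of the identities and 2-identities realized by every such colouring with at most $\mu$ colours. For $\mathrm{OID}_2(\lambda,\mu)$ we require $h$ to be increasing.

**0.2 Definition.** Given an identity $(a,e)$, let $b\,e'\,b'$ mean that $|b|=|b'|$ and the increasing bijection $b\to b'$ sends each subset of size at most 2 to an $e$-equivalent set. The pair $(\lambda,\mu)$ is *2-simple* if $(a,e)\in\mathrm{ID}(\lambda,\mu)$ always implies $(a,e')\in\mathrm{ID}(\lambda,\mu)$.

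Throughout, $\mu$ is infinite. An uncountable cardinal $\theta$ is *compact* if every $\theta$-complete filter extends to a $\theta$-complete ultrafilter. We use the Erdős–Rado theorem [ER56] in this form: for infinite $\lambda$, every colouring of the pairs of $(2^\lambda)^+$ with $\lambda$ colours has an infinite homogeneous set.

## §1 2-simplicity from one colouring

**1.1 Theorem.** 1) Assume $\chi\ge2$, $\chi^{<\mu}\le\mu$ and $c_0:[\mu^+]^{<\aleph_0}\to\chi$. Then there is $c^*:[\mu^+]^2\to\mu$ with the following property. Whenever $2\le n<\omega$ and $\langle\alpha_\ell:\ell<n\rangle$, $\langle\beta_\ell:\ell<n\rangle$ are one-to-one sequences in $\mu^+$ with $c^*\{\alpha_\ell,\alpha_k\}=c^*\{\beta_\ell,\beta_k\}$ for all $\ell<k<n$, we have:

- $(\alpha)$ $c_0\{\alpha_0,\dots,\alpha_{n-1}\}=c_0\{\beta_0,\dots,\beta_{n-1}\}$;
- $(\beta)$ if $\alpha_0<\dots<\alpha_{n-1}$, then $\beta_0<\dots<\beta_{n-3}<\min\{\beta_{n-2},\beta_{n-1}\}$.

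2) If $\mu=\mu^{<\mu}$, then $(\mu^+,\mu)$ is 2-simple.

**1.2 Remark.** 1) If $\mu=2^{<\mu}$, every $\chi$ with $2\le\chi<\mu$ is allowed, and so is $\chi=\mu$ when $\mu$ is regular.

2) In [Sh:824], clause $(\alpha)$ also evaluates $c^*$ on the two $n$-element sets. To obtain this form, extend $c^*$ by giving each larger finite set the isomorphism type of its $c^*$-coloured graph.

*Proof of 1.1.* 1) For each $x<\mu^+$ fix an enumeration $\langle x[\xi]:\xi<\mu\rangle$ of the ordinals $\le x$, with repetitions allowed and $x[0]=x$.

The *diagram* of a sequence $\langle z_i:i\in I\rangle$ in $\mu^+$ consists of the relation $\{(i,j):z_i\le z_j\}$ and the function $w\mapsto c_0\{z_i:i\in w\}$ on finite $w\subseteq I$. Two sequences have the same diagram exactly when matching their terms gives a well-defined increasing map that preserves $c_0$. Call such a map an *isomorphism*.

Write $x\equiv_\zeta y$ if $\langle x[\xi]:\xi<\zeta\rangle$ and $\langle y[\xi]:\xi<\zeta\rangle$ have the same diagram. If $x<y$ then $x\not\equiv_\mu y$, since $x+1$ and $y+1$ have different order types, and finitely many indices witness the difference. So we can choose $\zeta=\zeta(x,y)=\zeta(y,x)<\mu$ such that
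$$x\not\equiv_\zeta y\qquad\text{and}\qquad x=y[\xi]\ \text{ for some }\xi<\zeta .$$
In particular, $x\equiv_\varepsilon y$ implies $\varepsilon<\zeta(x,y)$. For $x<y$ and $\zeta=\zeta(x,y)$ put
$$c^*\{x,y\}=\bigl(\zeta,\ \text{the diagram of }\langle x[\xi],y[\xi]:\xi<\zeta\rangle\bigr),$$
where the sequence is indexed by $\zeta\times2$. Each $\zeta$ contributes at most $\chi^{|\zeta|}+\aleph_0\le\mu$ colours, so there are at most $\mu$ in all.

Let $u=\{\alpha_\ell:\ell<n\}$, and write $x\mapsto x'$ for the map $\alpha_\ell\mapsto\beta_\ell$. Call a pair from $u$ *straight* if this map preserves its order, and *crossed* otherwise. With $\zeta=\zeta(x,y)$, the equality $c^*\{x,y\}=c^*\{x',y'\}$ says:

- if $\{x,y\}$ is straight, then $x[\xi]\mapsto x'[\xi]$, $y[\xi]\mapsto y'[\xi]$ $(\xi<\zeta)$ is an isomorphism;
- if $\{x,y\}$ is crossed, then $x[\xi]\mapsto y'[\xi]$, $y[\xi]\mapsto x'[\xi]$ $(\xi<\zeta)$ is an isomorphism.

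Since $x=x[0]$, the first of these gives:

$\boxdot_1$ If $x<y$ is a straight pair, then $x=y[\xi]$ and $x'=y'[\xi]$ for some $\xi<\zeta(x,y)$.

The observation about three points is:

$\boxdot_2$ If $\{x,y\}$ is crossed and $z$ is a third point of $u$, then $\{x,z\}$ is straight and $x\equiv_{\zeta(x,z)}y$.

[Why? Let $\varepsilon=\min\{\zeta(x,y),\zeta(x,z)\}$ and write $\equiv$ for $\equiv_\varepsilon$. We have $x'\equiv y$ and $y'\equiv x$. Suppose $\{x,z\}$ is crossed. Then $z\equiv x'\equiv y$, so $\varepsilon<\zeta(y,z)$. The pair $\{y,z\}$ therefore gives $y'\equiv y$ or $y'\equiv z$. Either way $x\equiv y\equiv z$, contrary to the choice of $\varepsilon$. So $\{x,z\}$ is straight, and $x\equiv x'\equiv y$. This forces $\varepsilon<\zeta(x,y)$, hence $\varepsilon=\zeta(x,z)$.]

Let $t=\max u$.

*Case 1: every pair containing $t$ is straight.* Let $\zeta$ be the largest $\zeta(x,t)$ for $x\in u\setminus\{t\}$. Then $t[\xi]\mapsto t'[\xi]$ $(\xi<\zeta)$ is an isomorphism, and by $\boxdot_1$ it extends $x\mapsto x'$. This gives $(\alpha)$ and $(\beta)$.

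*Case 2: some pair $\{s,t\}$ is crossed.* We have the isomorphism
$$\sigma:\quad s[\xi]\mapsto t'[\xi],\qquad t[\xi]\mapsto s'[\xi]\qquad(\xi<\zeta(s,t)),$$
which sends $s$ to $t'$ and $t$ to $s'$. Both $(\alpha)$ and $(\beta)$ follow once we show that every other $x\in u$ satisfies $x<s$ and $\sigma(x)=x'$.

By $\boxdot_2$, the pairs $\{x,s\}$ and $\{x,t\}$ are straight. So $x'<t'<s'$, and hence $x<s$. Also by $\boxdot_2$, $s\equiv_\varepsilon t$ for $\varepsilon=\max\{\zeta(x,s),\zeta(x,t)\}$, so $\varepsilon<\zeta(s,t)$. By $\boxdot_1$ there are $i,j<\varepsilon$ with
$$x=s[i]=t[j],\qquad x'=s'[i]=t'[j].$$
Thus $\sigma$ sends both $t[i]$ and $s[j]$ to $x'$, so they are the same ordinal $y$. As $s\equiv_\varepsilon t$, the pairs $(s[i],s[j])=(x,y)$ and $(t[i],t[j])=(y,x)$ are ordered alike. Hence $x=y$, and $\sigma(x)=x'$.

2) Let $(a,e)\in\mathrm{ID}(\mu^+,\mu)$ and $c_0:[\mu^+]^{<\aleph_0}\to\mu$. Realize $(a,e)$ in the colouring that is $c^*$ on pairs and $c_0$ on all other sets. By $(\alpha)$, the same injection realizes $(a,e')$ in $c_0$. $\square_{1.1}$

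## §2 Successor of a singular above a compact: explicit 2-identities

The three families of [Sh:824] have a common form.

**2.1 Definition.** Let $I$ be a finite linear order, $R$ a set of increasing pairs from $I$, and $E$ an equivalence relation on $R$. The associated 2-identity has points $a_i$ $(i\in I)$ in the order of $I$, followed by points $b_{ij}$ $((i,j)\in R)$ in any fixed order. Its only identifications are
$$\{a_i,b_{ij}\}\sim\{a_k,b_{kl}\}\quad\text{and}\quad\{a_j,b_{ij}\}\sim\{a_l,b_{kl}\}\qquad\text{for }(i,j)\,E\,(k,l).$$

- For $\mathbf s_k$: $I=k$, $R$ contains all increasing pairs, and $E$ has one class.
- For $\mathbf s'_n$: $I=2n$, $R=\{(i,j):i<n\le j<2n\}$, and $E$ has one class.
- For $\mathbf s''_n$: $I={}^n2$ ordered lexicographically, $R$ contains all increasing pairs, and pairs $(\nu,\rho)$ are equivalent when they have the same longest common initial segment $\nu\cap\rho$.

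**2.2 Theorem.** 1) Assume $\mathrm{cf}(\mu)<\theta<\mu$ and $\theta$ is compact. Then all $\mathbf s'_n$ and $\mathbf s''_n$ belong to $\mathrm{OID}_2(\mu^+,\mu)$. If $\mu$ is strong limit, so do all $\mathbf s_k$.

2) For $k\ge3$ and $n\ge2$, none of $\mathbf s_k,\mathbf s'_n,\mathbf s''_n$ belongs to $\mathrm{ID}_2(\aleph_1,\aleph_0)$.

*Proof.* 1) Let $c:[\mu^+]^2\to\mu$, and let $D$ be a $\theta$-complete ultrafilter on $\mu^+$ containing the final segments.

$\circledast_1$ There are an infinite cardinal $\lambda<\mu$ and $A\in[\mu^+]^{\mu^+}$ such that $X_x=\{\beta>x:c\{x,\beta\}<\lambda\}\in D$ for every $x\in A$.

[Why? Fix a set of $\mathrm{cf}(\mu)$ infinite cardinals cofinal in $\mu$. By completeness of $D$, for each $x$ one of them works. So one of them works for $\mu^+$ many $x$.]

For $x<y$ in $A$ the set $X_x\cap X_y$ is unbounded in $\mu^+$. So we can choose $C\{x,y\}\in\lambda\times\lambda$ such that
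$$(c\{x,\beta\},c\{y,\beta\})=C\{x,y\}\quad\text{for unboundedly many }\beta .$$
It suffices to find an increasing $\langle\alpha_i:i\in I\rangle$ in $A$ for which $C\{\alpha_i,\alpha_j\}$ depends only on the $E$-class of $(i,j)\in R$. The images of the $b_{ij}$ can then be chosen one after another, in the required order.

For $\mathbf s_k$ with $\mu$ strong limit, the Erdős–Rado theorem provides such a sequence.

For the other two families, call a lexicographically increasing $\langle\alpha_\nu:\nu\in{}^n2\rangle$ in $A$ an *$n$-tree* if $C\{\alpha_\nu,\alpha_\rho\}$ depends only on $\nu\cap\rho$. An $n$-tree serves for $\mathbf s''_n$, and $n$ points from each of its halves serve for $\mathbf s'_n$. As $\mu$ is a limit cardinal, the following completes the proof.

$\circledast_2$ Every $B\subseteq A$ with $|B|\ge\lambda^{+(n+1)}$ contains an $n$-tree.

[Why? This is trivial for $n=0$. Assume it for $n$, put $\tau=\lambda^{+(n+1)}$, and let $|B|\ge\tau^+$. Let $B_0$ consist of the first $\tau$ members of $B$. For each $y\in B\setminus B_0$, the function $C\{\cdot,y\}$ is constant on $\tau$ members of $B_0$, hence on an $n$-tree in $B_0$. There are only $\tau$ choices of tree and constant, so $\tau^+$ many $y$ share the same choice. Among these $y$ take a second $n$-tree. Together the two form an $(n+1)$-tree.]

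2) Each identity listed contains $\mathbf s_3$ or $\mathbf s'_2$, so it suffices to omit these two. For $\beta<\omega_1$ fix injections $f_\beta:\beta\to\omega$ and pairwise distinct $\eta_\beta\in{}^\omega2$. For $\alpha<\beta$ let $c\{\alpha,\beta\}$ record:

- (a) the number $f_\beta(\alpha)$;
- (b) the first place $m$ where $\eta_\alpha$ and $\eta_\beta$ differ, and the digit $\eta_\alpha(m)$;
- (c) the finite set $\{(f_\beta(x),f_\beta(y),f_y(x)):x<y<\beta\text{ and }f_\beta(x),f_\beta(y)\le f_\beta(\alpha)\}$.

There are countably many colours. Item (b) is Sierpiński's device, and the first property below appears in [Sh:824, 2.5(2)].

$(*)_1$ If $c\{x,\beta\}=c\{x,\beta'\}$ and $\beta\ne\beta'$, then $x<\beta,\beta'$.

[Why? By (b), $x$ is the lower end of both pairs or the upper end of both. By (a), it is not the upper end of both.]

$(*)_2$ If $x<y<\beta$ and $x',y<\beta'$, with $c\{x,\beta\}=c\{x',\beta'\}$ and $c\{y,\beta\}=c\{y,\beta'\}$, then $x=x'$.

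[Why? One of these two colours lists the triple $(f_\beta(x),f_\beta(y),f_y(x))$. By (a), its first two entries are $f_{\beta'}(x')$ and $f_{\beta'}(y)$. Reading (c) at $\beta'$ gives $x'<y$ and $f_y(x')=f_y(x)$.]

Suppose distinct ordinals $\alpha_i,\beta_{ij}$ realize $\mathbf s_3$ or $\mathbf s'_2$, in any order. Let $p$ be the colour of the pairs $\{\alpha_i,\beta_{ij}\}$ and $q$ that of the pairs $\{\alpha_j,\beta_{ij}\}$.

We first check that $\alpha_i,\alpha_j<\beta_{ij}$. This follows from $(*)_1$, except for the two pairs containing $\alpha_1$ in $\mathbf s_3$. There, consider the hexagon $\alpha_0,\beta_{01},\alpha_1,\beta_{12},\alpha_2,\beta_{02}$, whose edges have colours $p,q,p,q,q,p$. If $p$ and $q$ recorded different places in (b), the digit at the smaller place would change exactly three times around the hexagon, which is impossible. So they record the same place. The digit there changes along every edge, and therefore $\alpha_0,\alpha_1,\alpha_2$ share it. It marks the lower end for $p$ (look at $\alpha_0$) and for $q$ (look at $\alpha_2$). Hence $\alpha_1$ is the lower end of both its edges.

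Now apply $(*)_2$. If $\alpha_0<\alpha_2$, comparing $\beta_{02}$ with $\beta_{12}$ gives $\alpha_0=\alpha_1$. If $\alpha_2<\alpha_0$, comparing $\beta_{02}$ with $\beta_{0j}$ gives $\alpha_2=\alpha_j$, where $j=1$ for $\mathbf s_3$ and $j=3$ for $\mathbf s'_2$. Both are contradictions. $\square_{2.2}$

**2.3 Remark.** In [Sh:824], $\mathbf s''_n$ has further upper points that take part in no identification. They can be chosen along with the $b_{ij}$.

Also, $a_\nu$ is numbered there by $\sum_j\nu(j)2^j$. This makes no difference to $\mathrm{ID}_2$, but for $\mathrm{OID}_2$ the digits must be read lexicographically. With the printed numbering, $\mathbf s''_2$ would require $x<y<x'<\beta,\beta'$ with $c\{x,\beta\}=c\{x',\beta'\}$ and $c\{y,\beta\}=c\{y,\beta'\}$. For strong limit $\mu$ and $c=c^*$, this is excluded by the argument of Case 1 in §1, which uses only the pairs containing the top point.

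## §3 Failure of 2-simplicity for singular $\mu$

In this section $\mu=2^{<\mu}$ is singular and $\kappa=\mathrm{cf}(\mu)$. Fix an increasing sequence $\langle\mu_i:i<\kappa\rangle$ of infinite cardinals with limit $\mu$, and pairwise distinct $\eta_\gamma\in{}^\mu2$ for $\gamma<\mu^+$.

The first claim is due to Garti and Shelah [GaSh:891], as is the use of injections below $\kappa^+$. Their proof uses a scale; here counting suffices.

**3.1 Claim.** Clause $(\alpha)$ of 1.1 fails for $\chi=\mu$, already for increasing triples.

*Proof.* Fix injections $f_\beta:\beta\to\kappa$ for $\beta<\kappa^+$. Put
$$c_0\{\alpha,\beta,\gamma\}=\eta_\gamma\restriction\mu_{f_\beta(\alpha)}\qquad\text{for }\alpha<\beta<\kappa^+\le\gamma,$$
and let $c_0$ be constant elsewhere. It has at most $\mu$ values.

Let $c^*:[\mu^+]^2\to\mu$. For each $\gamma\ge\kappa^+$, the function $c^*\{\cdot,\gamma\}$ is bounded below $\mu$ on some set in $[\kappa^+]^{\kappa^+}$. There are only $\mu$ bounded functions on such sets. So some $\gamma\ne\gamma'$ give the same function on the same set $A$.

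Take $\beta\in A$ with $|A\cap\beta|=\kappa$. Since $f_\beta$ is unbounded in $\kappa$ on $A\cap\beta$, some $\alpha\in A\cap\beta$ has $c_0\{\alpha,\beta,\gamma\}\ne c_0\{\alpha,\beta,\gamma'\}$. Yet corresponding pairs of these triples have equal $c^*$-colours. $\square_{3.1}$

This does not yet say anything about identities. The next claim shows that [Sh:824, 1.1(1)] fails under the hypotheses of §2.

**3.2 Claim.** If $\mu$ is strong limit and there is a compact cardinal between $\kappa$ and $\mu$, then $(\mu^+,\mu)$ is not 2-simple.

*Proof.* We write $02$ for $\{0,2\}$, and so on. Let $(6,e)$ be the identity in which all singletons are equivalent and the other nontrivial classes are
$$\{02,03,14,15\},\qquad\{12,13\},\qquad\{23,45\}.$$

$\boxdot_1$ $(6,e)\in\mathrm{ID}(\mu^+,\mu)$.

[Why? Let $c$ be given. Passing to a subset of order type $\mu^+$, we may assume that $c$ is constant on singletons. Take $D,\lambda,A,X_x$ as in $\circledast_1$ of §2.

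There is a cardinal $\lambda'\in[\lambda,\mu)$ with this property: for every $Y\in D$ and every function $F$ on $Y$ with at most $\lambda$ values, some $\beta<\gamma$ in $Y$ have $F(\beta)=F(\gamma)$ and $c\{\beta,\gamma\}<\lambda'$. Otherwise choose a counterexample $(Y_i,F_i)$ for each $\mu_i$. Then $\beta\mapsto\langle F_i(\beta):i<\kappa\rangle$ is one-to-one on $\bigcap_iY_i\in D$, although $\lambda^\kappa<\mu$.

For $x<y$ in $A$, apply this to the final segments of $X_x\cap X_y$, with $F(\beta)=(c\{x,\beta\},c\{y,\beta\})$. Among the resulting pairs $\beta<\gamma$, some value $C\{x,y\}$ of $(F(\beta),c\{\beta,\gamma\})$ occurs with arbitrarily large $\beta$. As $C$ has at most $\lambda'$ values, Erdős–Rado gives a $C$-homogeneous triple $x<y<z$. Send $0,1$ to $x,y$, send $2,3$ to a pair witnessing $C\{x,y\}$, and send $4,5$ to a higher pair witnessing $C\{y,z\}$.]

$\boxdot_2$ $(6,e')\notin\mathrm{ID}(\mu^+,\mu)$.

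[Why? For finite $u\subseteq\mu^+$, let $\ell(u)$ be the least ordinal at which the restrictions of the $\eta_\gamma$ $(\gamma\in u)$ are pairwise distinct. Put $c_0(u)=\{\eta_\gamma\restriction\ell(u):\gamma\in u\}$. This colouring has at most $\mu$ values. Suppose it realizes $(6,e')$, and name the six ordinals by $0,\dots,5$.

From $012\,e'\,013$ we get that $\eta_2$ and $\eta_3$ agree below $\ell(012)=\ell(013)$. So $\ell(23)$ exceeds $\ell(01)$, $\ell(02)$ and $\ell(03)$, and hence $\ell(023)=\ell(23)$. Call this ordinal $\ell$. From $023\,e'\,145$ and $23\,e'\,45$ we get $\ell(145)=\ell(45)=\ell$ and
$$\{\eta_0\restriction\ell\}=c_0(023)\setminus c_0(23)=c_0(145)\setminus c_0(45)=\{\eta_1\restriction\ell\}.$$
This contradicts $\ell(01)<\ell$.] $\square_{3.2}$
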